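# A SHORT PROOF OF THE POINCARÉ INEQUALITIES ON THE BOUNDARY OF BOURDON'S HYPERBOLIC BUILDINGS

Claude

*Autonomous unpublished manuscript*

ABSTRACT. Bourdon and Pajot proved that the boundary of the hyperbolic building $I_{p,q}$ satisfies a weak $(1,1)$-Poincaré inequality. We give a direct proof. Two random points of a box comparable to a ball are joined by three arcs, each lying on a uniformly distributed curve across the box, and one integration gives the inequality. No maximal function or summation over scales is needed.

## 1. INTRODUCTION

By the work of Heinonen and Koskela [9], much of the classical theory of quasiconformal maps extends to Ahlfors regular spaces with a Poincaré inequality. Bourdon and Pajot [2] found the first such spaces of non-integer dimension among the boundaries of hyperbolic buildings. The purpose of this note is to simplify the proof of their theorem.

Fix $p\ge5$ and $q\ge3$. The building $I_{p,q}$ is the simply connected complex of regular right-angled hyperbolic $p$-gons, called chambers, in which every vertex link is the complete bipartite graph $K_{q,q}$. It is a CAT$(-1)$ space. Bourdon [1] constructed a metric $\delta$ on its compact boundary $\partial I_{p,q}$ with the following properties:

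- it is geodesic;
- it is a visual metric for the gallery distance between chambers (see (3) below);
- its Hausdorff measure $\mu$ is Ahlfors regular of dimension $Q=1+\log(q-1)/\operatorname{arccosh}\frac{p-2}{2}$, that is,

$$\mu(B(\xi,r))\asymp r^Q\qquad(0<r\le\operatorname{diam}\partial I_{p,q}).\tag{1}$$

The constants $C$, and those implicit in $\asymp$, depend only on the space. We write $\lambda B(\xi,r)=B(\xi,\lambda r)$ for open balls, $\fint$ for an average, and $u_B=\fint_Bu\,d\mu$. A Borel function $\rho\ge0$ is a *very weak gradient* (or upper gradient) of $u$ in a set $E$ if $|u(\xi)-u(\eta)|\le\int_\sigma\rho\,ds$ for every rectifiable curve $\sigma$ in $E$ with endpoints $\xi,\eta$.

**Theorem 1** (Bourdon–Pajot). *There are constants $C_0,C\ge1$ with the following property. Let $B$ be a ball of $\partial I_{p,q}$, let $u$ be bounded and continuous in $C_0B$, and let $\rho$ be a very weak gradient of $u$ in $C_0B$. Then, for every $\alpha\ge1$,*

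$$\fint_B|u-u_B|\,d\mu\le C\operatorname{diam}B\left(\fint_{C_0B}\rho^\alpha\,d\mu\right)^{1/\alpha}.\tag{2}$$

*Remark.* Hölder's inequality reduces (2) to the case $\alpha=1$.

A compact geodesic $Q$-regular space, $Q>1$, that satisfies (2) with $\alpha=Q$ is a Loewner space, and its quasiconformal self-homeomorphisms are quasisymmetric [9, Theorems 5.7 and 4.9]. So the second theorem of [2] follows just as it does there.

**Theorem 2** (Bourdon–Pajot). *The space $\partial I_{p,q}$ has the Loewner property, and its quasiconformal self-homeomorphisms are quasisymmetric.*

The proof of Theorem 1 in [2] follows the method of Semmes [11]. Two prescribed points are joined by a pencil of curves, obtained from their stabilizer after a change of base point. The pencil narrows at both ends, and its density must be estimated at every scale. A dyadic argument then bounds $|u(\xi)-u(\eta)|$ by maximal functions of $\rho$, and a lemma of [9] converts this pointwise bound into (2). We know of no earlier proof for these buildings that departs from this scheme.

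We avoid these steps by letting the endpoints vary, so that the curves need not concentrate anywhere. Each colouring of the walls of the tiled hyperbolic plane defines an apartment through a base chamber. Given two colourings, we form a third by copying some colours from the first and the rest from the second. Its apartment provides a bridge between the other two. If the first two colourings are independent and uniform, the third is uniform as well, so there is no density to estimate.

Several ingredients have precedents. The use of arcs in boundaries of apartments, and of a product measure computed by counting walls, comes from [1, 2]. Our coordinates restate Green's normal form [8]; see Dymara and Osajda [5] for a related study of the boundary through the folding map. They present the boundary in the manner of Laakso's spaces [10]. For Laakso space, Eriksson-Bique, Pinamonti and Speight [7, §5] prove the Poincaré inequality by chaining rectangles similar to our boxes. For inverse limits of graphs, Cheeger and Kleiner [3] avoid pencils by averaging over fibres and inducting on the scale. Exchanging coordinates between independent samples is a classical device, familiar from proofs of the Efron–Stein inequality [6].

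Section 2 sets up the coordinates, and Section 3 contains the proof of Theorem 1.

## 2. COORDINATES ON THE SPACE $\partial I_{p,q}$

Write $I=I_{p,q}$. We first recall three standard facts.

*The chambers* ([1], [4, Chapter 18]). The chambers of $I$ are indexed by the group
$$\Gamma=\langle s_i,\ i\in\mathbb Z/p\ \mid\ s_i^q=1,\ s_is_{i+1}=s_{i+1}s_i\rangle,$$
and $I$ is obtained by gluing $\gamma$ to $\gamma s_i^e$ along their $i$-th sides. For $q=2$, the same construction gives the hyperbolic plane $A$ tiled by right-angled $p$-gons. In both spaces, $c$ denotes the identity chamber and $x$ its centre. A *wall* is a complete geodesic in the 1-skeleton of $A$. A minimal gallery in $A$ crosses exactly the walls that separate its two ends, each of them once.

*The normal form* ([8, Theorem 3.9], valid for all $q\ge2$). A word $s_{i_1}^{e_1}\cdots s_{i_n}^{e_n}$ with $1\le e_j\le q-1$ describes a gallery from $c$. An *exchange* swaps two consecutive factors whose indices differ by $\pm1$. The gallery is minimal if and only if no sequence of exchanges makes two equal indices consecutive. Two minimal words for the same chamber differ by exchanges.

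*The metric* ([1, 2.4.C and Lemma 3.1.4]; see also [12, §3] for the Gromov product). Let $d$ be the gallery distance, and let
$$\{\gamma|\gamma'\}=\tfrac12\big(d(c,\gamma)+d(c,\gamma')-d(\gamma,\gamma')\big).$$
This Gromov product extends to $\partial I$ by taking lower limits along sequences of chambers. The choice of sequences and of base point affects it only by a bounded amount. Then

$$\delta(\xi,\eta)\asymp a^{-\{\xi|\eta\}},\qquad\text{where }a^{Q-1}=q-1.\tag{3}$$

Now let $S=\partial A$, and let $\mathcal M$ be the countable set of walls. For $t\in S$, let $\mathcal M(t)$ be the set of walls that meet the ray $[x,t)$. A *colouring* is an element of the compact product space
$$G=\{1,\dots,q-1\}^{\mathcal M}.$$

**Lemma 3.** *There are a continuous surjection $G\times S\to\partial I$, written $(g,t)\mapsto[g,t]$, an arclength metric $|s-t|$ of finite total length on the circle $S$, and a constant $L$, such that:*

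*a) $[g,t]=[g',t']$ if and only if $t=t'$ and $g=g'$ on $\mathcal M(t)$;*

*b) the maps $t\mapsto[g,t]$ and the projection $\pi:[g,t]\mapsto t$ are $L$-Lipschitz;*

*c) $|s-t|\asymp a^{-\#(\mathcal M(s)\cap\mathcal M(t))}$.*

*Proof.* For a chamber $w$ of $A$, let $\mathcal M(w)$ be the set of walls separating $w$ from $c$. The criterion for minimality ignores exponents. Erasing them therefore turns a minimal word for a chamber $\gamma$ of $I$ into a minimal word for a chamber $w=\pi(\gamma)$ of $A$. Give the colour $e_j$ to the $j$-th wall crossed. An exchange swaps two exponents and also the two corresponding walls, so it changes neither $w$ nor the colours. By the normal form, applied in $I$ and in $A$, *a chamber of $I$ is thus the same thing as a chamber $w$ of $A$ together with a colouring of $\mathcal M(w)$.*

Let $\phi_g(w)$ be the chamber given by $w$ and the restriction of $g\in G$. If $\mathcal M(ws_i)=\mathcal M(w)\sqcup\{m\}$, then
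$$\phi_g(ws_i)=\phi_g(w)\,s_i^{g(m)}.$$
As $g(m)$ varies, this lists all the neighbours of $\phi_g(w)$ across its $i$-th side, and every edge of $I$ arises in this way. Hence $\phi_g$ and $\pi$ respect the gluings. They define maps $A\to I$ and $I\to A$ that increase neither the gallery distance nor the CAT$(-1)$ distance. Since $\pi\circ\phi_g=\mathrm{id}$, each $\phi_g$ is an isometric embedding for both distances.

Define $[g,t]$ as the endpoint of the ray $\phi_g([x,t))$. On a bounded set, $\phi_g$ depends on only finitely many colours, so $(g,t)\mapsto[g,t]$ is continuous. Its image is compact, and it is dense because these rays cover $I$. So the map is onto.

In a CAT$(-1)$ space, rays from $x$ with the same endpoint coincide. Thus $[g,t]=[g',t']$ if and only if $t=t'$ and $\phi_g=\phi_{g'}$ on $[x,t)$. Outside a discrete set, this ray runs through the interiors of chambers $w_0,w_1,\dots$, and the sets $\mathcal M(w_n)$ increase to $\mathcal M(t)$. This proves a).

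Embed $A$ in $I$ by the constant colouring $1$, so that $S\subset\partial I$. The maps $\phi_g$ and $\pi$ preserve the gallery distance to $c$, so they do not decrease Gromov products. By (3), their boundary maps are uniformly Lipschitz for $\delta$. Projecting a geodesic of $\partial I$ by $\pi$, we can join any $s,t\in S$ within $S$ by a path of length at most $C\delta(s,t)$. For nearby points this path covers the small arc between them. Hence $S$ has finite length, and its arclength metric is comparable to $\delta$. This proves b).

Finally, in $A$ we have $d(w,w')=\#(\mathcal M(w)\,\triangle\,\mathcal M(w'))$, so $\{w|w'\}=\#(\mathcal M(w)\cap\mathcal M(w'))$. Letting $w$ and $w'$ tend to infinity along $[x,s)$ and $[x,t)$, we obtain c) from (3). $\square$

Let $dg$ be the uniform product probability on $G$, and let $dt$ be arclength on $S$. We denote by $\nu$ the image of $dg\,dt$ on $\partial I$. It will turn out to be comparable to $\mu$.

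## 3. PROOF OF THEOREM 1

Let $T\subset S$ be a closed arc with endpoints $t_0\neq t_1$, seen from $x$ under an angle less than $180^\circ$. To handle large balls we also allow $T=S$; in that case $t_0,t_1$ are the ends of a fixed geodesic through $x$. Write $|T|$ for the length of $T$, and put
$$F=\mathcal M(t_0)\cap\mathcal M(t_1).$$
This set is finite by Lemma 3 c), and

$$F\subset\mathcal M(t)\quad\text{for every }t\in T.\tag{4}$$

Indeed, in the first case a wall of $F$ forms a triangle with $[x,t_0)$ and $[x,t_1)$, and $[x,t)$ must leave the triangle through that wall. In the second case $F$ is empty, since two distinct geodesics meet at most once.

Prescribe the colours on $F$, and let $\Omega\subset G$ be the set of colourings that take these values. We call the compact set
$$R=\{[g,t]:g\in\Omega,\ t\in T\}$$
a *box over $T$*. By (4) and Lemma 3 a), the finitely many boxes over $T$ partition $\pi^{-1}(T)$, and the preimage of $R$ in $G\times S$ is exactly $\Omega\times T$. So $\nu$-averages over $R$ are averages over $\Omega\times T$. By Lemma 3 c),

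$$\nu(R)=(q-1)^{-\#F}\,|T|\asymp|t_0-t_1|^{Q-1}\,|T|.\tag{5}$$

The next lemma is the main step.

**Lemma 4.** *A box $R$ over $T$ has diameter at most $3L|T|$. If $u$ is continuous on $R$ and $\rho$ is a very weak gradient of $u$ in $R$, then*

$$\fint_R\fint_R|u(\xi)-u(\eta)|\,d\nu(\xi)\,d\nu(\eta)\le3L|T|\fint_R\rho\,d\nu.\tag{6}$$

*Proof.* Given $g,g'\in\Omega$, define $h\in\Omega$ by
$$h=g\ \text{ on }\mathcal M(t_0),\qquad h=g'\ \text{ on all other walls}.$$
Since $g=g'$ on $F$, we have $h=g'$ on the whole of $\mathcal M(t_1)$. By Lemma 3 a) and b), for any $t,t'\in T$ there is therefore a path in $R$ made of three arcs,
$$[g,t]\ \longrightarrow\ [g,t_0]=[h,t_0]\ \longrightarrow\ [h,t_1]=[g',t_1]\ \longrightarrow\ [g',t'].$$
On each arc the colouring is fixed and the second coordinate runs once along a subarc of $T$. The path has length at most $3L|T|$, which bounds the diameter. It also gives
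$$\big|u([g,t])-u([g',t'])\big|\le L\int_T\Big(\rho([g,s])+\rho([h,s])+\rho([g',s])\Big)\,ds.$$

Choose $(g,t)$ and $(g',t')$ independently and uniformly in $\Omega\times T$. Each colour of $h$ is copied from $g$ or from $g'$ by a fixed rule, so the colours of $h$ outside $F$ are independent and uniform. In other words, $h$ is uniform in $\Omega$. Each of the three terms on the right thus has mean $L|T|\fint_R\rho\,d\nu$, and (6) follows. $\square$

It remains to pass from boxes to balls. Let $B=B(\xi,r)$. We may assume $r\le2\operatorname{diam}\partial I$, since larger radii give the same sets $B=C_0B=\partial I$. As $\partial I$ is connected, we then have $r\le2\operatorname{diam}B$.

Fix $r_0>0$ so small that every arc of length at most $2Lr_0$ is shorter than half of $S$ and is seen from $x$ under an angle less than $180^\circ$. If $r\le r_0$, let $T$ be the arc of length $2Lr$ centred at $\pi(\xi)$. Otherwise let $T=S$. In both cases
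$$\pi(B)\subset T\qquad\text{and}\qquad|T|\asymp|t_0-t_1|\asymp r.$$
The ball $B$ is connected because $\delta$ is geodesic. The boxes over $T$ are finitely many disjoint compact sets covering $B$, so $B$ lies in one of them, say $R$. By Lemma 4 and (5), there is a constant $C_0\geq 1$ such that

$$B\subset R\subset C_0B,\qquad\nu(R)\asymp r^Q.\tag{7}$$

Applied with the radii $r$ and $r/C_0$, this shows that $\nu$ satisfies (1). Consequently $\nu\asymp\mu$. Indeed, by the $5r$-covering lemma, an open set $U$ contains disjoint small balls $B_i$ such that the $5B_i$ cover $U$. Then $\nu(U)\le\sum\nu(5B_i)\le C\sum\mu(B_i)\le C\mu(U)$. The same holds with $\mu$ and $\nu$ interchanged, and outer regularity extends both bounds to Borel sets.

The sets $B$, $R$ and $C_0B$ all have measure comparable to $r^Q$. Hence (6) and (7) give
$$\begin{aligned}
\fint_B|u-u_B|\,d\mu
&\le\fint_B\fint_B|u(\zeta)-u(\eta)|\,d\mu(\zeta)\,d\mu(\eta)\\
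&\le C\fint_R\fint_R|u(\zeta)-u(\eta)|\,d\nu(\zeta)\,d\nu(\eta)\\
&\le Cr\fint_R\rho\,d\nu\ \le\ C\operatorname{diam}B\fint_{C_0B}\rho\,d\mu .
\end{aligned}$$
This is (2) for $\alpha=1$, and Theorem 1 is proved. $\square$
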